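\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title{On the exact equivalence of the semi-discrete and continuous massive Thirring models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the initial-value problem for Tsuchida's semi-discrete massive Thirring model for all data of finite charge. For every fixed lattice spacing, a charge-preserving homeomorphism identifies the lattice flow, on an open dense set of data, with the continuous model in laboratory coordinates on the whole of $L^2$. We also prove the continuous limit for all $L^2$ data.
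\end{abstract}

\section{Introduction}

A basic question about an integrable discretization is how much of the dynamics of the continuous system it retains. For the massive Thirring model~\cite{Thirring,KM}, the first integrable discretizations were found by Nijhoff, Capel and Quispel~\cite{NCQ}. They are written in light-cone coordinates, as are the later ones of Tsuchida~\cite{T15,T24} and of Chen and Feng~\cite{CF} (see~\cite{MWZ} for a discrete four-component model). Joshi and Pelinovsky~\cite{JP} obtained a semi-discretization with a non-characteristic time variable, and Xu and Pelinovsky~\cite{XP} constructed its solitons. Tsuchida~\cite{T25} then gave a semi-discretization in which the auxiliary variable is eliminated by means of a square root, and derived its $N$-soliton solution. He also argued that both lattices discretize the model in coordinates intermediate between light-cone and laboratory coordinates.

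These works provide Lax pairs or bilinear forms, special solutions and formal continuous limits. To our knowledge, the initial-value problem for the non-characteristic lattices has not been solved. Their equations of motion are implicit, and it is noted in~\cite{T25} that the inverse scattering transform does not apply directly to the discrete spectral problem used there. Moreover, as we shall see, the square root can reach its branch point in finite time.

In this paper, we construct the general finite-charge solution of the lattice of~\cite{T25}. Once both roots are admitted, the solution exists for all time, is unique and depends continuously on the data. Its relation to laboratory coordinates is exact: a nonlinear analog of the Laguerre expansion conjugates the lattice to the laboratory Cauchy problem, with no restriction on the lattice spacing, the charge or the spectrum.

Our starting point is the observation in the appendix of~\cite{T25} that the lattice shift is a binary B\"acklund--Darboux transformation; the general principle goes back to Levi and Benguria~\cite{LB}. Such transformations were applied to $L^2$ solutions near a soliton in~\cite{CPS}. We iterate them in the manner of the Schur (layer-stripping) algorithm of nonlinear Fourier analysis~\cite{TT,AMT}. Uniqueness is proved by adapting Bennewitz's proof~\cite{Ben} of the Borg--Marchenko theorem.

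In section~2, we rewrite the lattice and state the results. The transform is constructed in section~3 and used in section~4 to solve the lattice. Section~5 treats the continuous limit, and section~6 contains conclusions. Two lemmas are proved in the appendices.

\section{Semi-discrete massive Thirring model}

\subsection{Lax pair}

The continuous model in light-cone coordinates,
\begin{equation}
\ii q_{t_2}-u+|u|^2q=0,\qquad \ii u_{t_1}+q-|q|^2u=0,
\label{MTM}
\end{equation}
is the compatibility condition of $\Psi_{t_1}=U(q)\Psi$ and $\Psi_{t_2}=V(u)\Psi$, where
\[
U(q)=\ii\begin{bmatrix}-|q|^2&\zeta q\\ \zeta q^*&-\lambda\end{bmatrix},\qquad
V(u)=\ii\begin{bmatrix}-1/\lambda&u/\zeta\\ u^*/\zeta&-|u|^2\end{bmatrix},\qquad \lambda:=\zeta^2 .
\]
Fix a lattice spacing $\varDelta=2h>0$ and real constants $a,b$ with $ab\neq0$. Under the complex conjugation reduction, the Lax pair of~\cite{T25} is $\Psi_{n+1}=L_n\Psi_n$, $\Psi_{n,t}=M_n\Psi_n$ with
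\[
L_n=\begin{bmatrix}\Lambda_n-\ii h\lambda&-\ii h\zeta w_n\\ -\ii h\zeta\Lambda_nw_n^*&1+\ii h\lambda\Lambda_n\end{bmatrix},\qquad M_n=aU(q_n)+bV(u_n).
\]
Here $|\Lambda_n|=1$ and $\Lambda_n-\Lambda_n^{-1}=\ii h|w_n|^2$. The equations of motion are
\begin{subequations}\label{orig}
\begin{align}
&\ii w_{n,t}+a\Bigl\{\frac{\ii}{h}(q_{n+1}-\Lambda_nq_n)-|q_{n+1}|^2w_n\Bigr\}
-b\bigl\{\Lambda_nu_{n+1}+u_n-|u_n|^2w_n\bigr\}=0,\\
&\ii\Lambda_{n,t}=\Lambda_n\bigl\{a(|q_{n+1}|^2-|q_n|^2)+b(|u_{n+1}|^2-|u_n|^2)\bigr\},\\
&\Lambda_nq_{n+1}+q_n=w_n,\qquad u_{n+1}-\Lambda_nu_n=-\ii hw_n .
\end{align}
\end{subequations}
In~\cite{T25}, the constraint is solved as a quadratic equation for $\Lambda_n$ in terms of $q_n$ and $q_{n+1}$, and one root is selected.

We keep both roots. The pairs $(\Lambda,w)$ obeying the constraint form a sphere, smoothly parametrized by $\phi=w/(1+\Lambda)\in\C\cup\{\infty\}$:
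\[
\Lambda=\ee^{\ii\theta},\qquad \theta(\phi)=2\arctan(h|\phi|^2)\in[0,\pi],\qquad w=\frac{2\phi}{1-\ii h|\phi|^2}.
\]
Note that $h|w|^2=2\sin\theta$. We write $L(\phi)$ for the Lax matrix; its determinant is $(1+h^2\lambda^2)\Lambda$. Define the \emph{slope} of a nonzero vector $\Psi$ as $-\zeta\Psi_1/\Psi_2$. At $\zeta_0:=\ee^{\ii\pi/4}h^{-1/2}$, the matrix $L(\phi)$ has rank one. Its kernel has slope $\phi$ and its image has slope
\[
\sigma\phi:=\frac{1}{\ii h\phi^*}.
\]
The slope at $\zeta_0$ of a solution of $\Psi_t=M\Psi$, with $M=aU(q)+bV(u)$, satisfies
\begin{equation}
\ii\phi_t=a\Bigl\{\frac{\ii}{h}(q-\phi)+|q|^2\phi-q^*\phi^2\Bigr\}
+b\bigl\{u-\ii h\phi-|u|^2\phi+\ii hu^*\phi^2\bigr\}.
\label{Ric}
\end{equation}
For $q,u\in L^2_\loc$, this equation therefore has a unique global solution on the sphere for every initial value. Given such a solution, define $\widetilde q$ and $\widetilde u$ by
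\begin{equation}
\Lambda\widetilde q+q=w,\qquad \widetilde u-\Lambda u=-\ii hw .
\label{BD}
\end{equation}
We call $(\phi;q,u;\widetilde q,\widetilde u)$ a \emph{link}. By~\cite[Appendix~A]{T25}, every link satisfies
\begin{equation}
L_t=\widetilde ML-LM,\qquad \theta_t=a(|q|^2-|\widetilde q|^2)+b(|u|^2-|\widetilde u|^2).
\label{ZC}
\end{equation}
These are pointwise algebraic consequences of (\ref{Ric}) and (\ref{BD}). They hold for all real $a,b$, and extend to $\phi=\infty$ by continuity. Conversely, the zero-curvature condition implies that $M$ transports the kernel of $L|_{\zeta_0}$, which is (\ref{Ric}). Thus, (\ref{orig}) says exactly that $(\phi_n;q_n,u_n;q_{n+1},u_{n+1})$ is a link for every $n$.

Links have two symmetries. First, $L$ maps solutions to solutions, so $\sigma\phi$ solves (\ref{Ric}) for $(\widetilde q,\widetilde u)$. Since $\theta(\sigma\phi)=\pi-\theta(\phi)$ and $w(\sigma\phi)=\Lambda^{-1}w(\phi)$, we find that
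\begin{equation}
(\sigma\phi;\widetilde q,\widetilde u;-q,-u)\ \text{is a link}.
\label{inv}
\end{equation}
Second, let $J=\bigl[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr]$, so that $JMJ^{-1}=(\operatorname{tr}M)I-M^T$. If $\Psi$ solves the linear problem for $(q,u)$, a scalar multiple of $J\Psi(-t)$ solves it for $(q^*,u^*)(-t)$. Applying this to the slope $\sigma\phi$ and conjugating (\ref{BD}), we see that $(\phi^*;\widetilde q^{\,*},\widetilde u^*;q^*,u^*)(-t)$ is a link. Hence the lattice is invariant under the reflection
\begin{equation}
(\phi_n,q_n,u_n)(t)\mapsto(\phi^*_{-1-n},q^*_{-n},u^*_{-n})(-t).
\label{refl}
\end{equation}

\subsection{Finite-charge solutions}

Let $\cP$ be the set of sequences $\phi=(\phi_n)_{n\in\mathbb Z}$ on the sphere with finite charge
\[
Q(\phi):=\sum_{n}\theta(\phi_n)<\infty .
\]
Convergence in $\cP$ means convergence of every component and of $Q$. This is $\ell^2$ convergence in the chordal distance. The subset
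\[
\cP^\circ:=\{\phi\in\cP:\ \phi_n\neq\sigma\phi_{n-1}\ \text{for all } n\neq0\}
\]
is open and dense, and it contains every $\phi$ with $Q(\phi)<\pi$.

A \emph{finite-charge solution} is a solution of (\ref{orig}), for almost every $t$, in which each $\phi_n$ is locally absolutely continuous, $q_n,u_n\in L^2_\loc$, and $\phi(t)\in\cP$ for every $t$. The last condition holds, for example, if $(q_n)\in\ell^2$ and $\Lambda_n\to1$ as $n\to\pm\infty$.

Both roots are needed. For $\kappa>h$, put $p=(\kappa+h)/(\kappa-h)$, $e_n=2\sqrt\kappa\,p^n\ee^{-(a/\kappa+b\kappa)t}$ and $\gamma_n=e_n^2/(4\kappa)$. The one-soliton solution of~\cite{T25} with $\lambda_1=-\kappa$ is
\[
q_n=\frac{\ii e_n}{\kappa(1+\ii\gamma_n)},\qquad u_n=\frac{e_n}{1-\ii\gamma_n},\qquad
\phi_n=\frac{\ii(p+1)e_n}{2\kappa(1+\ii p\gamma_n)} .
\]
The square root in the formula of~\cite{T25} for $\Lambda_n$ is the quantity
\[
\operatorname{Re}\bigl[\Lambda_n(1-\ii hq_{n+1}q_n^*)\bigr]
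=\frac{(1+p^2\gamma_n^2)^2-(p-1)^4\gamma_n^2}{(1+\gamma_n^2)(1+p^4\gamma_n^2)} .
\]
At $t=0$, we have $\gamma_n=p^{2n}$ and this is positive for every $n$. If $p>2+\sqrt3$, it is negative when $\gamma_n=1/p$. Provided $a/\kappa+b\kappa\ne0$, this happens at a later time, so the solution passes through the branch point.

\subsection{Main results}

In the laboratory coordinates defined by $t_1=y-\tau$ and $t_2=y+\tau$, (\ref{MTM}) reads
\begin{equation}
\tfrac{\ii}{2}(q_\tau+q_y)-u+|u|^2q=0,\qquad \tfrac{\ii}{2}(u_\tau-u_y)-q+|q|^2u=0 .
\label{lab}
\end{equation}
Let $X=L^2(\R;\C^2)$. We use Candy's theorem~\cite{Candy}: every $F=(q,u)|_{\tau=0}\in X$ gives a global solution in $C(\R;X)$, which depends continuously on $F$, conserves $\|F\|^2$, and is smooth if $F\in C_c^\infty$. Set
\[
(S_tF)(y):=(q,u)(t_1=y+at,\ t_2=y+bt).
\]
For $(a,b)=(-1,1)$, this is the time evolution of (\ref{lab}). In general, it is that evolution for the time $(b-a)t/2$, followed by a translation. Restrictions of $L^2$ solutions to lines are defined in Lemma~\ref{trace} below.

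\begin{theorem}\label{main}
Let $\varDelta>0$ and $ab\neq0$.
\begin{enumerate}
\item[\rm(i)] There is a homeomorphism $\Phi:X\to\cP^\circ$, independent of $a$ and $b$, such that $Q(\Phi F)=\|F\|^2$. Its inverse extends to a map $\Pi:\cP\to X$.
\item[\rm(ii)] Every $\phi(0)\in\cP$ is the initial value of a finite-charge solution on $\R$, which is unique on every interval containing $0$. The solution conserves $Q$, and $\phi(t)\in\cP$ depends continuously on $(t,\phi(0))$. Moreover, $q_n,u_n\to0$ in $L^2_\loc(\dd t)$ as $n\to\pm\infty$.
\item[\rm(iii)] Let $(q,u)$ be the solution of {\rm(\ref{lab})} with the data $F=\Pi\phi(0)$. Then $\Pi\phi(t)=S_tF$ and $(q_0,u_0)(t)=(q,u)(at,bt)$. If $\phi(0)\in\cP^\circ$, then
\[
\phi(t)=\Phi\,S_t\,\Phi^{-1}\phi(0).
\]
\end{enumerate}
\end{theorem}

The formal continuous limit found in~\cite{T25} is
\begin{equation}
\ii(q_t+aq_x)-b(u-|u|^2q)=0,\qquad \ii u_x-q+|q|^2u=0,
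\label{nonchar}
\end{equation}
which is (\ref{MTM}) with $(t_1,t_2)=(at-x,bt)$.

\begin{theorem}\label{limit}
For every $f\in L^2(\R)$, there is a unique $F\in X$ whose solution satisfies $q(-x,0)=f(x)$ in the coordinates $(t_1,t_2)$. Suppose that $\varDelta\to0$ along a sequence and that the step functions $\phi_{\lfloor x/\varDelta\rfloor}(0)$ converge to $f$ in $L^2(\dd x)$. Then
\[
\phi_{\lfloor x/\varDelta\rfloor}(t)\to q(at-x,bt)\quad\text{in }L^2(\dd x),
\]
uniformly for bounded $t$. For each $x$, the pair $(q_n,u_n)(t)$ with $n=\lfloor x/\varDelta\rfloor$ converges to $(q,u)(at-x,bt)$ in $L^2_\loc(\dd t)$.
\end{theorem}

\section{Nonlinear Laguerre transform}

In this section, we study the spectral problem
\begin{equation}
\Psi_y=\bigl(U(q)+\varepsilon V(u)\bigr)\Psi,\qquad \varepsilon\in\{0,1\}.
\label{sp}
\end{equation}
The laboratory problem is $\varepsilon=1$. The case $\varepsilon=0$, in which $u$ is omitted, is needed in section~5. We first take $F=(q,u)$ in the space $Y$ of $L^2$ potentials on $y<0$, with norm $\|\cdot\|_-$. Let $\Omega=\{0<\arg\zeta<\pi/2\}$, and write $v\parallel v'$ if $\det(v,v')=0$.

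\subsection{Weyl vector}

Put $A=\int_0^y|q|^2$, $B=\int_0^y|u|^2$ and $F^\sharp=\ee^{\ii(A-B)}F$. The map $F\mapsto F^\sharp$ is a norm-preserving homeomorphism of $Y$. The substitution $\Psi=\ee^{-\ii\lambda y}\operatorname{diag}(\ee^{-\ii A},\ee^{-\ii B})z$ gives
\begin{equation}
z_{1,y}=-kz_1+\alpha z_2,\qquad z_{2,y}=\beta z_1,
\label{z}
\end{equation}
where $k=-\ii(\lambda-\varepsilon/\lambda)$, $\alpha=\ii(\zeta q^\sharp+u^\sharp/\zeta)$ and $\beta=\ii(\zeta q^{\sharp*}+u^{\sharp*}/\zeta)$. For $\zeta\in\Omega$, we have $\rho:=\operatorname{Re}k>0$. Consider the Volterra system
\[
z_1(y)=\int_{-\infty}^y\ee^{-k(y-s)}\alpha(s)z_2(s)\,\dd s,\qquad z_2(y)=1+\int_{-\infty}^y\beta(s)z_1(s)\,\dd s .
\]
By Young's inequality, its Neumann series converges, and
\begin{equation}
\sup|z_2-1|\le\ee^{\|\alpha\|_-\|\beta\|_-/\rho}-1,\qquad \sup|z_1|\le(2\rho)^{-1/2}\|\alpha\|_-\sup|z_2| .
\label{bound}
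\end{equation}
This solution tends to $(0,1)^T$ as $y\to-\infty$. Every bounded solution of (\ref{z}) is a multiple of it, since Wronskians are proportional to $\ee^{-ky}$. We call $\psi(F;\zeta):=z(0)\neq0$ the \emph{Weyl vector}. It is holomorphic in $\zeta\in\Omega$ and continuous in $F$. By (\ref{bound}), for each compact $K\subset\Omega$ there is $\delta_K\in(0,\pi)$ such that
\begin{equation}
|\psi_1|\le\tfrac12,\quad|\psi_2-1|\le\tfrac12\qquad\text{if }\zeta\in K\text{ and }\|F\|_-^2\le\delta_K .
\label{small}
\end{equation}

We need the following uniqueness statement, which is proved in appendix~A. The standard basis vectors are denoted by $\mathbf e_1$ and $\mathbf e_2$.

\begin{lemma}\label{uniq}
Let $a,b\in\R$ and $q,u,q',u'\in L^2(0,\ell)$. Let $T(s)$ and $T'(s)$ be the fundamental matrices of $aU(q)+bV(u)$ and $aU(q')+bV(u')$, equal to $I$ at $s=0$. Assume the following on the rays $\arg\zeta=\pi/6$ and $\pi/3$. If $a\neq0$, there are vectors $v(\zeta)\ne0$ such that, for every $s\in[0,\ell]$, the lines spanned by $T(s)v$ and $T'(s)v$ tend, as $\zeta\to\infty$, to $\C\mathbf e_1$ if $a>0$ and to $\C\mathbf e_2$ if $a<0$. If $b\ne0$, the same holds as $\zeta\to0$, with $b$ in place of $a$. Then $aq=aq'$ and $bu=bu'$ almost everywhere.
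\end{lemma}

\begin{lemma}\label{weyl}
{\rm(a)} If $F^{j\sharp}\rightharpoonup F^\sharp$ weakly in $Y$, then $\psi(F^j;\zeta)$ is bounded in $j$, and its limit points are (possibly zero) multiples of $\psi(F;\zeta)$.

{\rm(b)} Along any ray in $\Omega$, $\psi_1/\psi_2\to0$ as $\zeta\to\infty$. For $\varepsilon=1$, the same holds as $\zeta\to0$.

{\rm(c)} If $\psi(F)\parallel\psi(F')$ on $\Omega$, then $F=F'$.
\end{lemma}

\begin{proof}
In (a), the solutions $z^j$ are uniformly bounded and their derivatives are bounded in $L^2_\loc$. Along a subsequence, they converge locally uniformly. Since (\ref{z}) is linear in $F^\sharp$ and its conjugate, the limit is a bounded solution for $F$. Part (b) follows from the estimate (\ref{ricest}) in appendix~A. For (c), apply Lemma~\ref{uniq} with $s=-y$, $(a,b)=(-1,-\varepsilon)$ and $v=\psi(F)$. Its hypothesis is (b) for the potentials $F(\cdot-s)$ and $F'(\cdot-s)$.
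\end{proof}

\subsection{B\"acklund--Darboux transformation}

For a point $\phi$ of the sphere, let $\phi(y)$ solve (\ref{Ric}) with $(a,b)=(1,\varepsilon)$ and $\phi(0)=\phi$. Define $D_\phi F:=(\widetilde q,\widetilde u)$ by (\ref{BD}). The map $(\phi,F)\mapsto D_\phi F$ is continuous in the $L^2_\loc$ topology. By (\ref{inv}), $D_\phi$ is bijective and $D_\phi^{-1}=-D_{\sigma\phi}$.

Let $\mu(F)$ be the slope of $\psi(F;\zeta_0)$. We claim that
\begin{equation}
\|D_\phi F\|_-^2=\|F\|_-^2-\theta(\phi)+
\begin{cases}0&\text{if }\phi=\mu(F),\\ \pi&\text{otherwise.}\end{cases}
\label{charge}
\end{equation}
Indeed, integrating the second equation of (\ref{ZC}) and using $0\le\theta\le\pi$, we see that $D_\phi F\in Y$ and that the last term of (\ref{charge}) should be $\lim_{y\to-\infty}\theta(\phi(y))$, which exists. As $w=\Lambda\widetilde q+q\in L^2$ and $h|w|^2=2\sin\theta$, the limit is $0$ or $\pi$. It is $0$ if $\phi=\mu(F)$. Conversely, if it is $0$, then $|\phi(y)|\le|w(y)|$ near $-\infty$. For the solution of (\ref{z}) belonging to $\phi(y)$, we then have $z_1/z_2\in L^2$ and $z_{2,y}/z_2\in L^1$ near $-\infty$. Hence $z$ is bounded and $\phi=\mu(F)$.

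Applying (\ref{charge}) twice to $D_{\sigma\phi}D_\phi F=-F$, we obtain the alternative:
\begin{equation}
\text{exactly one of }\ \phi=\mu(F)\ \text{ and }\ \sigma\phi=\mu(D_\phi F)\ \text{ holds.}
\label{alt}
\end{equation}
The matrix $L(\phi(y))$ is bounded, maps solutions to solutions, and tends to $\operatorname{diag}(\pm1-\ii h\lambda,1\pm\ii h\lambda)$ as $y\to-\infty$. Therefore,
\begin{equation}
L(\phi)\psi(F)=c\,(1\pm\ii h\lambda)\,\psi(D_\phi F),\qquad|c|=1,
\label{transf}
\end{equation}
where $c$ is independent of $\zeta$ and the upper sign applies if and only if $\phi=\mu(F)$. In $\Omega$, the factor $1+\ii h\lambda$ vanishes only at $\zeta_0$, while $1-\ii h\lambda$ has no zero.

A potential $F$ and a sequence $(\phi_n)_{n\ge0}$ define a chain $F_0=F$, $F_{n+1}=D_{\phi_n}F_n$. We say that the sequence is \emph{attached} to $F$ if $\phi_n=\mu(F_n)$ for all large $n$. By (\ref{charge}), an attached sequence has finite charge. The sequence for which $\phi_n=\mu(F_n)$ for all $n\geq 0$ is the \emph{Schur sequence} of $F$.

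\begin{lemma}\label{comp}
Let $(\phi_n)$ be attached to $F$ and $(\phi'_n)$ to $F'$, possibly with different values of $\varepsilon$. Suppose that holomorphic matrices $T_n(\zeta)$ on $\Omega$ satisfy $T_{n+1}L(\phi_n)=L(\phi'_n)T_n$ for $n\ge0$. Then $T_0\psi(F)\parallel\psi(F')$ on $\Omega$.
\end{lemma}

\begin{proof}
Put $W_n=\det(T_n\psi(F_n),\psi(F'_n))$. By (\ref{transf}), $W_n=r_nW_{n+1}$ with a rational function $r_n$. For large $n$, $r_n$ is a constant multiple of $(1+\ii h\lambda)/(1-\ii h\lambda)$. Thus, for large $n$, $W_n$ vanishes to infinite order at $\zeta_0$. Hence $W_n\equiv0$, and so $W_0\equiv0$.
\end{proof}

\subsection{Parseval identity and inversion}

\begin{proposition}\label{half}
Every sequence $(\phi_n)_{n\ge0}$ of finite charge is attached to exactly one $F\in Y$, and
\begin{equation}
\sum_{n\ge0}\theta(\phi_n)=\|F\|_-^2+\pi\,\#\{n\ge0:\phi_n\neq\mu(F_n)\}.
\label{pars}
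\end{equation}
The map $(\phi_n)\mapsto F$ is continuous into $L^2_\loc$. Taking the Schur sequence is a homeomorphism of $Y$ onto the set of finite-charge sequences with $\phi_{n+1}\ne\sigma\phi_n$ for all $n\ge0$.
\end{proposition}

\begin{proof}
The uniqueness of $F$ follows from Lemma~\ref{comp} with $T_n=I$ and Lemma~\ref{weyl}(c). Fix a closed disc $K\subset\Omega$ centered at $\zeta_0$, and put $\delta=\delta_K$.

\emph{Step 1.} Suppose that $\|F^j\|_-^2\le\delta$ and $F^{j\sharp}\rightharpoonup F^\sharp$. We show that the Schur sequence of $F^j$ converges componentwise to that of $F$. Let $m_n^j(\zeta)$ be the slope of $\psi(F_n^j;\zeta)$ along the Schur chain. By (\ref{charge}) and (\ref{small}), these functions are holomorphic and uniformly bounded on $K$. Lemma~\ref{weyl}(a) and (\ref{small}) give $m_0^j\to m_0$ pointwise. If $m_n^j\to m_n$ on $\partial K$, Cauchy's formula gives $\phi_n^j\to\phi_n$. Then (\ref{transf}) gives $m^j_{n+1}\to m_{n+1}$ on $\partial K$, and the claim follows by induction.

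\emph{Step 2.} Suppose that $\sum_n\theta(\phi_n)\le\delta$, and set
\begin{equation}
F^N:=D_{\phi_0}^{-1}D_{\phi_1}^{-1}\cdots D_{\phi_{N-1}}^{-1}0 .
\label{dress}
\end{equation}
Since $\delta<\pi$, no term of $(\phi_0,\dots,\phi_{N-1},0,0,\dots)$ is the $\sigma$-image of its predecessor. By (\ref{alt}) and descending induction, this is the Schur sequence of $F^N$. Hence $\|F^N\|_-^2=\sum_{n<N}\theta(\phi_n)$. Let $F^\sharp$ be a weak limit point of $F^{N\sharp}$. By Step~1, the Schur sequence of $F$ is $(\phi_n)$. Lower semicontinuity gives $\|F\|_-^2\le\sum_n\theta(\phi_n)$, and (\ref{charge}) gives the reverse inequality.

\emph{Step 3.} For a general sequence, choose $N$ with $\sum_{n\ge N}\theta(\phi_n)\le\delta$. Construct $F_N$ by Step~2 and put $F=D_{\phi_0}^{-1}\cdots D_{\phi_{N-1}}^{-1}F_N$. The sequence is attached to $F$, and (\ref{charge}) gives (\ref{pars}). By (\ref{alt}) and descending induction, it is the Schur sequence of $F$ if and only if $\phi_{n+1}\neq\sigma\phi_n$ for all $n$. Since every $F\in Y$ has a Schur sequence, the stated map is a bijection.

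\emph{Step 4.} Let $\phi^j\to\phi$. We can use the same $N$ in Step~3 for all large $j$. By Step~1 and uniqueness, $F_N^{j\sharp}\rightharpoonup F_N^\sharp$. The norms converge by (\ref{pars}), so $F_N^j\to F_N$ in $Y$, and hence $F^j\to F$ in $L^2_\loc$. If $\phi^j$ and $\phi$ are Schur sequences, then also $\|F^j\|_-\to\|F\|_-$, so the convergence holds in $Y$.

Conversely, let $F^j\to F$ in $Y$. Then $\mu(F^j)\to\mu(F)$. Thus $F^j_1\to F_1$ in $L^2_\loc$, and by (\ref{charge}) in $Y$. By induction, every component of the Schur sequence converges, and the charges converge by (\ref{pars}).
\end{proof}

We now pass to the whole line. Put $(RF)(y)=F^*(-y)$. The reflection of links gives $D_\phi^{-1}=RD_{\phi^*}R$. For $\phi\in\cP$, define $F=\Pi\phi$ by the conditions
\[
(\phi_n)_{n\ge0}\text{ is attached to }F|_{y<0},\qquad
(\phi^*_{-1-n})_{n\ge0}\text{ is attached to }(RF)|_{y<0}.
\]
Define $\Phi F$ by taking both to be Schur sequences. Proposition~\ref{half} then gives Theorem~\ref{main}(i). We also introduce the right Weyl vector $\psi^+(F):=J^{-1}\psi(RF)$. In the limits of Lemma~\ref{weyl}(b), the line it spans tends to $\C\mathbf e_1$.

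The inverse of $\Phi$ is constructive: by continuity, the dressed vacua (\ref{dress}) converge to $F|_{y<0}$ in $Y$. The name of the transform comes from its linearization. For $\varepsilon=0$ and $n\geq0$, this is
\[
\phi_n=\frac{(-1)^n}{h}\int_0^\infty\ee^{-x/h}\mathcal L_n(2x/h)\,q(-x)\,\dd x,
\]
where $\mathcal L_n$ is the Laguerre polynomial.

\section{General solution}

In this section, $\varepsilon=1$. The link with the continuous dynamics is the following lemma, proved in appendix~B.

\begin{lemma}\label{trace}
Let $a,b\in\R$. The restriction $F\mapsto(aq,bu)(at,bt)$ extends from $C_c^\infty$ to a map $X\to L^2_\loc(\dd t)$. If $F^j$ is bounded in $X$ and tends to $F$ in $L^2_\loc$, the restrictions converge in $L^2_\loc$. The fundamental matrix $T(t)$ of $aU+bV$ along this line, with $T(0)=I$, satisfies
\begin{equation}
T(t)\psi(F)\parallel\psi(S_tF),\qquad T(t)\psi^+(F)\parallel\psi^+(S_tF).
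\label{transport}
\end{equation}
\end{lemma}

We now prove parts (ii) and (iii) of Theorem~\ref{main}.

\paragraph{Existence.}
Given $\phi(0)\in\cP$, let $F=\Pi\phi(0)$ and set $(q_0,u_0)(t)=(q,u)(at,bt)$. For $n=0,1,\dots$ in turn, solve (\ref{Ric}) with the initial value $\phi_n(0)$ and define $(q_{n+1},u_{n+1})$ by (\ref{BD}). Use (\ref{refl}) in the same way for negative $n$. This gives a solution of (\ref{orig}) for all $t\in\R$. It remains to control its charge.

Let $T_n(t)$ be the fundamental matrix of $M_n$ with $T_n(0)=I$. By (\ref{ZC}),
\begin{equation}
T_{n+1}(t)L(\phi_n(0))=L(\phi_n(t))T_n(t).
\label{TL}
\end{equation}
Let $F_n(t)$ be the chain defined by $S_tF$ and $(\phi_n(t))_{n\ge0}$. We claim that
\[
T_n(t)\psi(F_n(0))\parallel\psi(F_n(t))\quad\text{on }\Omega .
\]
For $n=0$, this is (\ref{transport}). The induction step follows from (\ref{transf}) and (\ref{TL}) for $\zeta\ne\zeta_0$, and by continuity at $\zeta_0$.

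At $\zeta_0$, the invertible matrix $T_n(t)$ carries the slope $\phi_n(0)$ to $\phi_n(t)$. Hence $\phi_n(t)=\mu(F_n(t))$ holds if and only if it holds at $t=0$. Thus $(\phi_n(t))_{n\ge0}$ is attached to $S_tF|_{y<0}$, and the number of exceptional indices in (\ref{pars}) is constant. The same argument applies to negative $n$, because $RS_t=S_{-t}R$. We conclude that $\phi(t)\in\cP$ and $\Pi\phi(t)=S_tF$. Since $\|S_tF\|=\|F\|$, the charge $Q$ is conserved. If $\phi(0)\in\cP^\circ$, there are no exceptional indices, so $\phi(t)=\Phi S_tF$.

\paragraph{Uniqueness.}
Every finite-charge solution satisfies (\ref{TL}). Lemma~\ref{comp} and the reflection (\ref{refl}) give
\[
T_0(t)\psi(\Pi\phi(0))\parallel\psi(\Pi\phi(t)),\qquad
T_0(t)\psi^+(\Pi\phi(0))\parallel\psi^+(\Pi\phi(t)).
\]
As $\zeta\to\infty$ or $0$ along rays, the lines on the right-hand sides tend to $\C\mathbf e_2$ and $\C\mathbf e_1$, respectively. Therefore, two solutions with the same $\phi(0)$ satisfy the hypothesis of Lemma~\ref{uniq} for any signs of $a$ and $b$. They have the same $(q_0,u_0)$ for $t>0$, and also for $t<0$, as we see by replacing $(a,b)$ with $(-a,-b)$. All the other variables are then determined by (\ref{Ric}), (\ref{BD}) and (\ref{refl}).

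\paragraph{Continuous dependence.}
If $\phi^j(0)\to\phi(0)$, then $\Pi\phi^j(0)$ is bounded in $X$ and converges in $L^2_\loc$ by Proposition~\ref{half}. By Lemma~\ref{trace}, $(q^j_0,u^j_0)$ converges in $L^2_\loc$. By induction on $|n|$, each $\phi_n^j(t)$ converges locally uniformly in $t$. Since $Q$ is conserved, $\phi^j(t_j)\to\phi(t)$ in $\cP$ whenever $t_j\to t$.

\paragraph{Decay.}
Consider the chain $F_{n+1}=D_{\phi_n(0)}F_n$, $F_0=F$, on the whole line. Being attached is a property of tails, so $\Pi$ maps the shifted sequence $(\phi_{n+k}(0))_n$ to $F_k$. In particular, $\|F_k\|^2\le Q$. By uniqueness, $(q_k,u_k)$ is the restriction of the solution with the data $F_k$.

For large $k$, the step from $F_k$ to $F_{k+1}$ uses the bounded solution of (\ref{z}). Hence, for every $r$, the potentials $F_k(\cdot+r)$ eventually form a Schur chain. By (\ref{pars}), $F_k\to0$ in $L^2(-\infty,r)$ as $k\to+\infty$. Lemma~\ref{trace} gives $q_k,u_k\to0$ in $L^2_\loc$, and the limit $k\to-\infty$ follows by reflection. This completes the proof of Theorem~\ref{main}.

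\section{Continuous limit}

We mark objects belonging to $\varepsilon=0$ by a superscript $0$.

\begin{lemma}\label{null}
The map $(\cN F)(t_1):=q(t_1,0)$ is a homeomorphism of $X$ onto $L^2(\R)$. It satisfies $\|\cN F\|_-=\|F\|_-$ and $\psi^0(\cN F)\parallel\psi(F)$, and it commutes with $R$.
\end{lemma}

\begin{proof}
Fix any $h$ and put $G=(\Phi^0)^{-1}\Phi F$. By section~3, $F\mapsto G$ is a homeomorphism that commutes with $R$ and preserves the norm on each half-line. By Lemma~\ref{comp}, $G$ and $F$ have parallel left Weyl vectors and parallel right Weyl vectors. The fundamental matrix of $U(G(t))$ carries these to Weyl vectors of $G(\cdot+t)$. By Lemma~\ref{trace}, the fundamental matrix of $U(q(t,0))$ carries them to Weyl vectors of a translate of the solution $(q,u)$. Lemma~\ref{weyl}(b) and Lemma~\ref{uniq} with $(a,b)=(\pm1,0)$ give $G(t)=q(t,0)$.
\end{proof}

\begin{lemma}\label{equiv}
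Let $\varDelta_j\to0$ and $\phi^j\in\cP$, and put $F^j=\Pi\phi^j$, using the spacing $\varDelta_j$. Let $F\in X$ and $f(x)=(\cN F)(-x)$. The following are equivalent:
\begin{enumerate}
\item[\rm(A)] $\phi^j_{\lfloor x/\varDelta_j\rfloor}\to f$ in $L^2(\dd x)$;
\item[\rm(B)] $\phi^j\in\cP^\circ$ for large $j$, and $F^j\to F$ in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
By reflection, it suffices to consider $x>0$ and $y<0$. We often omit $j$ and write $\theta_n=\theta(\phi_n^j)$. Under (A), $\max_n\varDelta|\phi_n|^2\to0$, so $\phi^j\in\cP^\circ$ for large $j$. Thus, in both cases, $(\phi_n^j)_{n\ge0}$ is the Schur sequence of $F^j$, and
\begin{equation}
\|F^j\|_-^2=\sum_{n\ge0}\theta_n\to\int_0^\infty|f|^2\,\dd x=\|F\|_-^2 .
\label{norms}
\end{equation}
Put $\Theta_n=\sum_{0\le l<n}\theta_l$ and $g_n=\frac12\ee^{-\ii\Theta_{n+1}}w_n$. Since $\varDelta|g_n|^2=\sin\theta_n$, the step functions $g^j(x)=g_{\lfloor x/\varDelta\rfloor}$ are bounded in $L^2(0,\infty)$. Pass to a subsequence with $g^j\rightharpoonup g$, and define $G$ by $G^\sharp(y)=g(-y)$.

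Fix $\zeta\in\Omega$. Let $\Psi_0=\psi(F^j)$ and $\Psi_{n+1}=(1+\ii h\lambda)^{-1}L(\phi_n)\Psi_n$. By (\ref{transf}), $\Psi_n$ equals $\psi(F_n^j)$ up to a phase, so it is bounded uniformly in $n$ and $j$. The vectors $Z_n=\operatorname{diag}(\ee^{-\ii\Theta_n},1)\Psi_n$ satisfy
\[
(1+\ii h\lambda)\frac{Z_{n+1}-Z_n}{\varDelta}
=-\ii\begin{bmatrix}\frac\lambda2(1+\Lambda_n^{-1})&\zeta g_n\\ \zeta g_n^*&\frac\lambda2(1-\Lambda_n)\end{bmatrix}Z_n .
\]
Their piecewise linear interpolants have derivatives bounded in $L^2_\loc$. Along a further subsequence, they converge locally uniformly to a bounded function $Z(x)$. Since $\varDelta\sum_n|\Lambda_n-1|\to0$, the function $Z(-y)$ solves (\ref{z}) with $\varepsilon=0$ and the potential $G$. Hence $Z(0)=\lim\psi(F^j)$ is a multiple of $\psi^0(G)$.

Assume (B). Then $Z(0)=\psi(F)\neq0$ for every $\zeta$, so $G=\cN F$ on $y<0$ by Lemmas~\ref{weyl}(c) and~\ref{null}. This means that
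\begin{equation}
g(x)=\exp\Bigl(-\ii\int_0^x|f|^2\Bigr)f(x).
\label{g}
\end{equation}
By (\ref{norms}), $\|g\|^2\le\liminf\sum_n\sin\theta_n\le\limsup\sum_n\sin\theta_n\le\|g\|^2$. Therefore, $g^j\to g$ strongly and $\sum_n(\theta_n-\sin\theta_n)\to0$. It follows that $\max_n\theta_n\to0$ and that $\Theta_{\lfloor x/\varDelta\rfloor+1}\to\int_0^x|f|^2$ uniformly. Now (A) follows from $\phi_n=2\ee^{\ii\Theta_{n+1}}g_n/(1+\Lambda_n)$.

Assume (A). Then (\ref{g}) holds directly, so $G=\cN F$ on $y<0$. We may also suppose that $F^{j\sharp}\rightharpoonup F'^\sharp$ for some $F'\in Y$. Choose $x_0$ with $\int_{x_0}^\infty|f|^2<\delta_{\{\zeta\}}$. For large $j$ and $n\varDelta\ge x_0$, (\ref{pars}) and (\ref{small}) give $|Z_{n,2}|\ge\frac12$. Thus $Z\not\equiv0$, and so $Z(0)\neq0$. By Lemma~\ref{weyl}(a), $\psi(F')\parallel\psi^0(G)\parallel\psi(F)$ for every $\zeta$, whence $F'=F$. Together with (\ref{norms}), this gives $F^j\to F$ in $Y$.

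In both cases the limit does not depend on the subsequence, so the whole sequence converges.
\end{proof}

We can now prove Theorem~\ref{limit}. The existence and uniqueness of $F$ is Lemma~\ref{null}. By Lemma~\ref{equiv}, the initial data are $\Phi F^j$ with $F^j\to F$. If $t_j\to t$, then $S_{t_j}F^j\to S_tF$, and $\phi^j(t_j)=\Phi S_{t_j}F^j$ by Theorem~\ref{main}. Applying Lemma~\ref{equiv} in the other direction, we find that the step functions converge to $(\cN S_tF)(-x)=q(at-x,bt)$. This limit is continuous in $t$ with values in $L^2$, so the convergence is uniform for bounded $t$. Finally, the initial data shifted by $\lfloor x/\varDelta\rfloor$ sites converge to $f(\cdot+x)$. The last assertion follows by applying Lemma~\ref{equiv}, Theorem~\ref{main}(iii) and Lemma~\ref{trace} to these data.

\section{Conclusions}

In this paper, we wrote the semi-discrete massive Thirring model (\ref{orig}) as a chain of spheres, which removes the branch point of the square root. Iterating the B\"acklund--Darboux transformation at $\zeta_0$ gives a transform $\Phi$ that satisfies a Parseval identity and can be inverted by dressing the vacuum. It yields every finite-charge solution of the lattice, of which the $N$-soliton solutions are special cases, and it justifies the continuous limit (\ref{nonchar}) for all $L^2$ data.

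For $(a,b)=(-1,1)$, the lattice on $\cP^\circ$ is exactly the laboratory system (\ref{lab}) in other variables. The change of variables is nonlocal, and the index $n$ still approximates a light-cone coordinate. Our result is therefore an exact lattice representation of the laboratory Cauchy problem, rather than a finite-difference scheme in the laboratory coordinate $y$.

\appendix
\section{Uniqueness for the linear problem}

We begin with an estimate for a Riccati equation. Consider
\[
z_{1,s}=c_1z_1+\alpha z_2,\qquad z_{2,s}=c_2z_2+\beta z_1\qquad(s>s_0\ge-\infty).
\]
Assume that $\operatorname{Re}(c_2-c_1)=\rho>0$ is constant in $s$, that $|\alpha|,|\beta|\le\sqrt\rho\,\eta$ with a fixed $\eta\in L^2$, and that $m=z_1/z_2\to0$ as $s\to s_0$. We have $m_s=(c_1-c_2)m+\alpha-\beta m^2$. As long as $|m|\le1$, therefore,
\[
|m(s)|\le2\sqrt\rho\int_{s_0}^s\ee^{-\rho(s-r)}\eta(r)\,\dd r .
\]
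Splitting the integral at $s-r=\rho^{-1/2}$ and using the Cauchy--Schwarz inequality, we see that the right-hand side tends to zero uniformly in $s$ as $\rho\to\infty$. The bound $|m|\le1$ thus persists for large $\rho$. With Young's inequality, we obtain
\begin{equation}
\sup|m|\to0,\qquad\int|\beta m|\,\dd s\le2\|\eta\|^2\qquad(\rho\to\infty).
\label{ricest}
\end{equation}
For (\ref{z}), we have $\rho=(|\lambda|+\varepsilon/|\lambda|)\sin\arg\lambda$. On a ray, we can take $\eta=C(|q|+|u|)$, which proves Lemma~\ref{weyl}(b).

We turn to Lemma~\ref{uniq}. Fix $s>0$ and put $H(\zeta)=T(s)T'(s)^{-1}$. This matrix is holomorphic in $\C\setminus\{0\}$, with $|\det H|=1$ and $\|H\|\le\exp C(1+|\zeta|^2+|\zeta|^{-2})$. The real parts of the diagonal entries of $M=aU+bV$ do not depend on the potential, and
\[
\operatorname{Re}(M_{22}-M_{11})=(a+b|\lambda|^{-2})\operatorname{Im}\lambda .
\]
Put $d_l=\exp(s\operatorname{Re}M_{ll})$, so that $|\det T|=d_1d_2$.

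Let $\zeta\to\infty$ along one of the two rays, and suppose that $a>0$. We apply (\ref{ricest}) to the solution $T\mathbf e_2$, whose second component satisfies $z_{2,s}/z_2=M_{22}+\beta m$. It follows that the direction of $T\mathbf e_2$ tends to that of $\mathbf e_2$ and that $|T\mathbf e_2|\asymp d_2$. Normalize $|v|=1$. The hypothesis and the identity $\det(Tv,T\mathbf e_2)=\det T\det(v,\mathbf e_2)$ give $|Tv|\asymp d_1$. Thus the matrix $E=(Tv/d_1,\,T\mathbf e_2/d_2)$ is bounded and has a bounded inverse. The same is true of the analogous matrix $E'$, so $H=EE'^{-1}$ is bounded on the ray.

For $a<0$, we exchange the two components. For $a=0$, the coefficients are bounded in $L^1$ as $\zeta\to\infty$, so $H$ is again bounded. The limit $\zeta\to0$ is treated in the same way, using $b$.

With $\sigma_3=\operatorname{diag}(1,-1)$, the symmetries of $M$ give
\[
H(-\zeta)=\sigma_3H(\zeta)\sigma_3,\qquad H(\zeta^*)^\dagger=H(\zeta)^{-1}.
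\]
Hence $H$ is bounded on the eight rays $\arg\zeta\equiv\pm\pi/6,\pm\pi/3\pmod\pi$. The sectors between them have opening less than $\pi/2$. By the Phragm\'en--Lindel\"of principle at $\infty$ and at $0$, $H$ is bounded, and is therefore independent of $\zeta$. By the symmetries, $H=\operatorname{diag}(H_1,H_2)$ with $|H_1|=|H_2|=1$.

This holds for every $s$, and $H_s=MH-HM'$. The off-diagonal entries give $H_2aq=H_1aq'$ and $H_2bu=H_1bu'$. In particular, $M$ and $M'$ have the same diagonal, so $H_s=0$. Thus $H=I$, which proves Lemma~\ref{uniq}.

\section{Restriction of a continuous solution to a line}

We prove Lemma~\ref{trace} by integration along characteristics (cf.~\cite{Delgado,Candy,Zhang}). Consider a smooth solution on the square $|t_1|,|t_2|\le r$, with the data $F=(q^{\rm in},u^{\rm in})$ on the diagonal. We treat $t_1\le t_2$; the other half is analogous. The conservation law $(|q|^2)_{t_2}=(|u|^2)_{t_1}$ gives
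\[
\int_{t_1}^{t_2}|u(t_1,s)|^2\,\dd s+\int_{t_1}^{t_2}|q(s,t_2)|^2\,\dd s=\int_{t_1}^{t_2}|F|^2\,\dd y .
\]
Since $\bigl|\partial_{t_2}|q|\bigr|\le|u|$ and $\bigl|\partial_{t_1}|u|\bigr|\le|q|$, it follows that
\[
|q|\le|q^{\rm in}(t_1)|+\sqrt{2r}\,\|F\|,\qquad|u|\le|u^{\rm in}(t_2)|+\sqrt{2r}\,\|F\| .
\]
For two solutions, we thus have $1+|q|+|q'|\le f_1(t_1)$ and $1+|u|+|u'|\le f_2(t_2)$, where the norms of $f_1$ and $f_2$ in $L^2(-r,r)$ are bounded in terms of $r$, $\|F\|$ and $\|F'\|$. The differences $\delta q$ and $\delta u$ satisfy
\[
\bigl|\partial_{t_2}|\delta q|\bigr|\le f_1f_2|\delta u|,\qquad\bigl|\partial_{t_1}|\delta u|\bigr|\le f_1f_2|\delta q| .
\]
Put $\Gamma(t_2)=\sup_{-r\le t_1\le t_2}\int_{t_1}^{t_2}f_2(s)|\delta u(t_1,s)|\,\dd s$ and $d=\|F-F'\|_{L^2(-r,r)}$. Integrating the two inequalities from the diagonal, we obtain
\begin{align*}
|\delta q(t_1,t_2)|&\le|\delta q^{\rm in}(t_1)|+f_1(t_1)\Gamma(t_2),\\
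|\delta u(t_1,t_2)|&\le|\delta u^{\rm in}(t_2)|+f_2(t_2)\bigl(\|f_1\|d+\|f_1\|^2\Gamma(t_2)\bigr).
\end{align*}
The second inequality implies $\Gamma(t_2)\le Cd+\|f_1\|^2\int_{-r}^{t_2}f_2^2\,\Gamma\,\dd s$, so $\Gamma\le C'd$ by Gronwall's inequality. Hence the restriction of $(a\,\delta q,b\,\delta u)$ to the part of the line $(at,bt)$ inside the square has $L^2$ norm at most $C''d$. This gives the extension and its continuity.

If $F\in C_c^\infty$ is supported in $[-r,r]$, the solution vanishes for $t_1,t_2<-r$. The Lax pair has a joint solution equal to $(0,\ee^{-\ii\lambda t_1})^T$ in that region. On every line $\tau=\mathrm{const}$, it is a multiple of the solution that defines the Weyl vector. This proves the first relation in (\ref{transport}), and the second follows by reflection. Both extend to $F\in X$ by the continuity of $T(t)$, $S_t$ and $\psi$.

\end{document}
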